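\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\caF}{\mathcal F}
\newcommand{\caH}{\mathcal H}
\newcommand{\caL}{\mathcal L}
\newcommand{\caM}{\mathcal M}
\newcommand{\caN}{\mathcal N}
\newcommand{\caO}{\mathcal O}
\newcommand{\caR}{\mathcal R}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

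\begin{document}
\title[Gorenstein loci of $K$-orbit closures]{Combinatorial criteria for Cartier divisors and Gorensteinness on normal $K$-orbit closures in $G/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary symmetric pair $(G,K)$, we determine the Gorenstein locus of every normal $K$-orbit closure on the flag variety of $G$. The criterion is the solvability of an explicit system of linear equations and congruences on an interval in Bruhat order. It applies to all $GL(p,\C)\times GL(q,\C)$-orbit closures, extending the criterion of Woo and Wyser for $(1,2,1,2)$-avoiding clans, and it applies equally to the orthogonal, symplectic, and exceptional pairs.

The criterion follows from a complete description of the equivariant line bundles on the open subset of an orbit closure defined by a Bruhat interval. This description also decides where any $K$-stable divisor is Cartier, and it gives the index of the canonical class at each point.
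\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group with flag variety $X$, and let $K=G^\theta$ be the fixed subgroup of an involution. There are finitely many $K$-orbits $Q_\gamma$ on $X$, and their closures $Y_\gamma$ play the role for real groups that Schubert varieties play for highest weight modules. One would like to read the local properties of $Y_\gamma$ from the combinatorics of the orbit set. For the Gorenstein property, the results closest to ours are the following.

\begin{itemize}
\item Woo and Yong \cite{WY} characterized the Gorenstein Schubert varieties of type $A$ by deciding when the canonical divisor is Cartier. Their conjecture on the Gorenstein locus is the subject of a recent preprint of Dou \cite{Dou}.
\item Perrin \cite{Perrin} found the Gorenstein locus of a minuscule Schubert variety.
\item For $K=GL(p,\C)\times GL(q,\C)$, Woo and Wyser \cite{WW} found the Gorenstein locus of $Y_\gamma$ when the clan $\gamma$ avoids $(1,2,1,2)$, so that $Y_\gamma$ is a Richardson variety. They tested other clans by computer and left open the problem of a criterion for all clans.
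\item For the same pair, Woo, Wyser, and Yong \cite{WWY} showed that properties such as Gorensteinness are governed by interval patterns.
\end{itemize}

Apart from Schubert varieties, we know of no criterion in the literature for the other symmetric pairs. In this paper, we give one which is uniform in $(G,K)$.

A $K$-linearized line bundle has a weight on each orbit, namely the character by which a stabilizer acts on the fiber. We write down two families of linear conditions on a collection of such weights. The first consists of congruences, indexed by occurrences of root subsystem patterns. The second has one equation for each Bruhat interval of length two. We call a solution a \emph{weight system} (Definition~\ref{def:system}). Our main result is as follows.

\begin{theorem}\label{thm:intro}
Let $\tau\le\gamma$, suppose that $Y_\gamma$ is normal along $Q_\tau$, and let $U\subseteq Y_\gamma$ be the union of the orbits in the interval $[\tau,\gamma]$.
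\begin{enumerate}
\item The group of $K$-linearized line bundles on $U$ is isomorphic to the group of weight systems on $[\tau,\gamma]$.
\item $Y_\gamma$ is Gorenstein along $Q_\tau$ if and only if certain explicit weights, attached to $\gamma$ and to the coatoms of $[\tau,\gamma]$, extend to a weight system.
\end{enumerate}
\end{theorem}

The precise statements are Theorems~\ref{thm:pic} and~\ref{thm:gor}. Every $GL(p,\C)\times GL(q,\C)$-orbit closure is normal \cite{Brion}, so all clans are covered.

Part (1) is modeled on the description of line bundles on a toric variety by piecewise linear functions, and our congruences are relatives of the conditions of Goresky--Kottwitz--MacPherson \cite{GKM}. The difficulty particular to $K$-orbits is that the torus in a stabilizer can be very small. It may have dimension one at a singularity of large dimension, and then congruences say almost nothing. We use the Hodge index theorem to show that the missing conditions all come from two-dimensional slices, and a unirationality statement to show that no torsion obstruction remains. For Coxeter groups, intervals of length two similarly control the linear coefficient of a Kazhdan--Lusztig polynomial, by work of Patimo \cite{Patimo} and Barkley--Gaetz--Lam \cite{BGL}.

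To deduce part (2), we need to know that $Y_\gamma$ is Cohen--Macaulay wherever it is normal. Brion \cite{Brion} proved that multiplicity-free orbit closures have rational singularities and asked whether the same holds for normalizations in general. We prove the case we need by applying his descending induction, which goes back to Seshadri, to finite covers of orbit closures.

We do not decide Gorensteinness at non-normal points, which occur for example when $K$ is the orthogonal group in $SL(n,\C)$. We also do not address the questions of \cite{WW} on local complete intersections.

\section{Preliminaries}

\subsection{Notation and conventions}
We take $G$ to be simply connected, so that $K$ is connected. This loses nothing, since the orbits of a connected symmetric subgroup depend only on its Lie algebra. We refer to \cite{RS} for the standard facts about $K$-orbits used below.

For $x\in X$, let $B_x$ be the corresponding Borel subgroup. Let $T$ be the abstract maximal torus, which is canonically the quotient of each $B_x$ by its unipotent radical, and let $\Lambda$ be its character group. For $\lambda\in\Lambda$, let $L_\lambda$ be the $G$-linearized line bundle on $X$ on whose fiber at $x$ the group $B_x$ acts by $\lambda$. We take the positive roots $\Phi^+$ to be the weights of the tangent space $T_xX$, and we write $2\rho^\vee$ for the sum of the positive coroots. Each simple root $\alpha$ gives a Zariski locally trivial $\PP^1$-bundle $\pi_\alpha:X\to X_\alpha$.

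We write $\tau\le\sigma$ if $Q_\tau\subseteq Y_\sigma$, and we then put $\ell(\tau,\sigma)=\dim Q_\sigma-\dim Q_\tau$. We write $\tau\lessdot\sigma$ if moreover $\ell(\tau,\sigma)=1$.

\subsection{Combinatorial data attached to an orbit}\label{ssec:data}
Choose $x\in Q_\tau$ and a $\theta$-stable maximal torus of $B_x$, and identify this torus with $T$. This gives an involution $\theta_\tau$ of $T$ which depends only on $\tau$. A root $\alpha$ is \textbf{real} if $\theta_\tau\alpha=-\alpha$, \textbf{imaginary} if $\theta_\tau\alpha=\alpha$, and \textbf{complex} otherwise. An imaginary root is \textbf{noncompact} if $\theta$ acts by $-1$ on its root space.

The stabilizer $K_x$ is the semidirect product of $T_\tau=T^{\theta_\tau}$ with a unipotent group, whose weights are restrictions of roots $\alpha$ with both $\alpha$ and $\theta_\tau\alpha$ negative. The character group of $K_x$ is therefore
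\[ \Lambda_\tau=\Lambda/(1-\theta_\tau)\Lambda. \]
A $K$-linearized line bundle $\caL$ defined along $Q_\tau$ thus has a \textbf{weight} $\chi_\tau(\caL)\in\Lambda_\tau$. It has a nonzero invariant section over $Q_\tau$ exactly when this weight is zero.

Let $\caN_\tau$ be the multiset of weights of $T_\tau$ on the normal space $T_xX/T_xQ_\tau$. It has one element for each positive noncompact imaginary root and one for each pair $\{\alpha,\theta_\tau\alpha\}$ of positive complex roots. Put
\[ \nu_\tau=\sum_{\beta\in\caN_\tau}\beta\ \in\Lambda_\tau,\qquad \delta_\tau=2\rho^\vee+\theta_\tau(2\rho^\vee). \]
Then $\delta_\tau$ is a cocharacter of $T_\tau$, and $\pair{\alpha}{\delta_\tau}>0$ whenever $\alpha,\theta_\tau\alpha\in\Phi^+$.

\subsection{Slices and their degrees}\label{ssec:slices}
We use contracting slices, as in \cite{MS,BrionRS}. Identify $T_xX$ equivariantly with the big cell centered at $x$, and let $N_\tau$ be a $T_\tau$-stable linear complement to $T_xQ_\tau$. The cocharacter $\delta_\tau$ contracts $N_\tau$ to $x$ and gives its coordinate ring a positive grading. The action map $K\times N_\tau\to X$ is smooth at $(1,x)$, and hence everywhere by equivariance and contraction. Put
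\[ S_{\tau,\sigma}=N_\tau\cap Y_\sigma. \]
This is empty unless $\tau\le\sigma$. In that case $K\times S_{\tau,\sigma}\to Y_\sigma$ is smooth, so $S_{\tau,\sigma}$ is reduced and of pure dimension $\ell(\tau,\sigma)$. In particular, $S_{\tau,\tau}=\{x\}$. If $Y_\sigma$ is normal along $Q_\tau$, then $S_{\tau,\sigma}$ is normal and connected, hence irreducible. The restriction of $L_\lambda$ to $N_\tau$ is $\caO\otimes\C_\lambda$, where $\C_\lambda$ is the one-dimensional representation of $T_\tau$ of weight $\lambda$.

Let $V\subseteq N_\tau$ be reduced, closed, $\delta_\tau$-stable, and of pure dimension $k$, with Hilbert series $h_V(z)$. Its \textbf{degree} is the positive rational number $\lim_{z\to1}(1-z)^kh_V(z)$. If $f$ is a rational function on $V$ which is homogeneous of degree $d$ and nonzero on each component, then
\begin{equation}\label{eq:degree}
\deg(\dv f)=d\cdot\deg V.
\end{equation}
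We define
\[ m(\tau,\sigma)=\deg S_{\tau,\sigma}. \]

These numbers are equivariant multiplicities, and we recall how to compute them by divided differences (compare \cite{BrionRS,Wyser}). Let $\xi_\sigma(\tau)$ be the restriction to $x$ of the $K$-equivariant class of $Y_\sigma$, viewed as a polynomial function on $\Lie T_\tau$. It is the multidegree of $S_{\tau,\sigma}$ in $N_\tau$, so
\[ m(\tau,\sigma)=\frac{\xi_\sigma(\tau)(\delta_\tau)}{\prod_{\beta\in\caN_\tau}\pair{\beta}{\delta_\tau}}. \]
If $Q_\sigma$ is closed, then $\xi_\sigma(\sigma)=\prod_{\beta\in\caN_\sigma}\beta$, and $\xi_\sigma(\tau)=0$ for $\tau\ne\sigma$. Otherwise, there are a simple root $\alpha$ and an orbit $\sigma'\lessdot\sigma$ with $Y_\sigma=\pi_\alpha^{-1}\pi_\alpha(Y_{\sigma'})$. Let $d\in\{1,2\}$ be the degree of $\pi_\alpha$ on $Y_{\sigma'}$. Localization on a fiber of $\pi_\alpha$ gives the following rules.
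\begin{itemize}
\item If $\alpha$ is not real for $\tau$, then
\[ \xi_\sigma(\tau)=\frac{\xi_{\sigma'}(\tau)-s_\alpha\,\xi_{\sigma'}(s_\alpha\times\tau)}{d\,\alpha}, \]
where $s_\alpha\times\tau$ is the orbit of the other torus-fixed point in the fiber.
\item If $\alpha$ is real for $\tau$, then $\xi_\sigma(\tau)$ is the restriction of $\xi_\sigma(\tau')$, where $\tau'$ is any smaller orbit meeting the fiber. The root $\alpha$ is imaginary for $\tau'$.
\end{itemize}

We next record a Chevalley formula. No normality is assumed in it.

\begin{lemma}\label{lem:chevalley}
Let $\caL$ be a $K$-linearized line bundle on a nonempty $K$-stable open subset of $Y_\sigma$, and let $\lambda\in\Lambda$ lift $\chi_\sigma(\caL)$. A nonzero invariant section $s$ of $\caL\otimes L_{-\lambda}$ over $Q_\sigma$ has divisor
\[ \sum_{\kappa\lessdot\sigma}\pair{\chi_\kappa(\caL)-\lambda}{\delta_\kappa}\,m(\kappa,\sigma)\,Y_\kappa, \]
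the sum being over orbits in the given open subset.
\end{lemma}
\begin{proof}
The order of $s$ along $Y_\kappa$ is the order at the origin of its restriction to the curve $S_{\kappa,\sigma}$. By the graded Nakayama lemma, $\caL$ restricts on this curve to $\caO\otimes\C_{\chi_\kappa(\caL)}$. Thus $s$ restricts to a homogeneous rational function of degree $\pair{\chi_\kappa(\caL)-\lambda}{\delta_\kappa}$. Now apply \eqref{eq:degree}.
\end{proof}

\begin{lemma}\label{lem:zeta}
For each $\sigma$, there is $\zeta_\sigma\in(1-\theta_\sigma)\Lambda$ such that $\pair{\zeta_\sigma}{\delta_\tau}>0$ for all $\tau<\sigma$.
\end{lemma}
\begin{proof}
The map $y\mapsto(y,\theta y)$ sends each $K$-orbit into a $G$-orbit on $X\times X$, and this $G$-orbit determines the dimension of the $K$-orbit \cite[\S4]{RS}. Hence it sends $Y_\sigma$ into a $G$-orbit closure $Z$, and it sends every smaller orbit into the boundary of $Z$. The boundary of $Z$ is the zero set of an invariant section of some $L_\mu\boxtimes L_{\mu'}$, given by the extremal Pl\"ucker coordinate for a regular dominant weight. Pulling back gives an invariant section of some $L_{\zeta_\sigma}$ on $Y_\sigma$ which vanishes exactly off $Q_\sigma$. In particular, $\zeta_\sigma$ is zero in $\Lambda_\sigma$. On $S_{\tau,\sigma}$, this section is a nonzero regular function of degree $\pair{\zeta_\sigma}{\delta_\tau}$ which vanishes at the origin, so that degree is positive.
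\end{proof}

\section{Combinatorial Criteria for Cartier Divisors}

\subsection{Weight systems}\label{ssec:systems}
Let $\sigma\le\sigma'$ and $t\in T_\sigma$. We say that $t$ \textbf{links $\sigma$ to $\sigma'$} if the fixed subspace $N_\sigma^t$ meets $Q_{\sigma'}$. Since $N_\sigma^t$ is connected, $t$ acts on each $L_\lambda$ by a constant scalar over it. The image of $t$ in $T$ is therefore the same at all points of $N_\sigma^t$, and in particular $t\in T_{\sigma'}$.

Linking is a form of pattern containment. The centralizer $L$ of $t$ in $G$ is a $\theta$-stable connected reductive group with root system $\Psi=\{\alpha:\alpha(t)=1\}$. The component of $X^t$ through the base point of $Q_\sigma$ is the flag variety of $L$, and $N_\sigma^t$ is a slice in it for the symmetric subgroup $(L\cap K)^\circ$. So $t$ links $\sigma$ to $\sigma'$ exactly when $Q_{\sigma'}$ contains an orbit of this smaller pair lying above the orbit of the base point. For clans, this is spelled out in Section~\ref{ssec:clans}.

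\begin{definition}\label{def:system}
A \textbf{weight system} on an interval $I$ in Bruhat order is a family of weights $\lambda_\sigma\in\Lambda$, for $\sigma\in I$, satisfying the following conditions.
\begin{enumerate}
\item[(W1)] If $t$ links $\sigma$ to $\sigma'$, with $\sigma,\sigma'\in I$, then $\lambda_\sigma(t)=\lambda_{\sigma'}(t)$.
\item[(W2)] If $\tau<\sigma$ are in $I$ and $\ell(\tau,\sigma)=2$, then
\[ \pair{\lambda_\tau-\lambda_\sigma}{\delta_\tau}\,m(\tau,\sigma)=\sum_{\tau\lessdot\kappa\lessdot\sigma}c_{\kappa,\sigma}\,m(\tau,\kappa), \]
where $c_{\kappa,\sigma}=\pair{\lambda_\kappa-\lambda_\sigma}{\delta_\kappa}\,m(\kappa,\sigma)$.
\end{enumerate}
Two weight systems are identified if they have the same image in every $\Lambda_\sigma$.
\end{definition}

If $t$ links $\sigma$ to $\sigma'$, then so does every element of $T_\sigma$ on which $\Psi$ is trivial. Thus (W1) is a finite list of congruences
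\[ \lambda_\sigma\equiv\lambda_{\sigma'}\pmod{\Z\Psi+(1-\theta_\sigma)\Lambda}. \]

From now on, we fix $\tau\le\gamma$ and let $U$ be the union of the orbits in $[\tau,\gamma]$. It is open in $Y_\gamma$, and it is normal exactly when $Y_\gamma$ is normal along $Q_\tau$. We write $\Pic^K(U)$ for the group of $K$-linearized line bundles on $U$.

\begin{lemma}\label{lem:necessary}
If $\caL\in\Pic^K(U)$, then any lifts $\lambda_\sigma$ of the weights $\chi_\sigma(\caL)$ form a weight system.
\end{lemma}
\begin{proof}
The set $N_\sigma^t\cap Y_\gamma$ lies in $U$ and is connected, being contracted to a point. So $t$ acts on $\caL$ by a constant scalar over it, which is (W1). For an interval $[\tau',\sigma]$ of length two, restrict the section $s$ of Lemma~\ref{lem:chevalley} to the surface $S_{\tau',\sigma}$. It becomes a function of degree $\pair{\lambda_{\tau'}-\lambda_\sigma}{\delta_{\tau'}}$ with divisor $\sum_\kappa c_{\kappa,\sigma}S_{\tau',\kappa}$. Then \eqref{eq:degree} gives (W2).
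\end{proof}

Applying the lemma to the trivial bundle shows that (W1) and (W2) depend only on the images of the $\lambda_\sigma$ in $\Lambda_\sigma$.

\subsection{Unirationality of quotients of slices}
To control torsion, we show that a finite quotient of a slice is unirational. This is not immediate from the unirationality of $Y_\gamma$, since the map $K\times S_{\tau,\gamma}\to Y_\gamma$ points the wrong way.

\begin{lemma}\label{lem:cells}
Let $P\subseteq G$ be the parabolic subgroup defined by a cocharacter of $K$. For every $P$-orbit $C\subseteq X$ and every $\sigma$, each irreducible component of $Y_\sigma\cap C$ is unirational.
\end{lemma}
\begin{proof}
We use induction on $\dim Y_\sigma$. If $Q_\sigma$ is closed, it is the flag variety of $K$. The parabolic subgroup $P\cap K$ has finitely many orbits on it, so each component of $Y_\sigma\cap C$ contains a dense orbit of $P\cap K$.

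Otherwise, write $Y_\sigma=\pi^{-1}(W)$, where $\pi=\pi_\alpha$ and $W=\pi(Y_{\sigma'})$ with $\sigma'\lessdot\sigma$. Then $W\cap\pi(C)$ is the image of $Y_{\sigma'}\cap\pi^{-1}\pi(C)$, and $\pi^{-1}\pi(C)$ consists of one or two $P$-orbits. By induction, the components of $W\cap\pi(C)$ are unirational. Inside the $\PP^1$-bundle over $\pi(C)$, the orbit $C$ is everything, a section, or the complement of a section. So each component of $Y_\sigma\cap C$ is birational to $W'$ or to $W'\times\PP^1$, for some component $W'$ of $W\cap\pi(C)$.
\end{proof}

\begin{proposition}\label{prop:unirational}
If $S=S_{\tau,\gamma}$ is irreducible, then there is a finite subgroup $F_0\subseteq T_\tau$ such that $S/F_0$ is unirational.
\end{proposition}
\begin{proof}
Choose a cocharacter $\eta$ of $T_\tau$ which is positive on all $\alpha$ with $\alpha,\theta_\tau\alpha\in\Phi^+$ and is nonzero on every root that is not real. A general cocharacter near the ray through $\delta_\tau$ will do. Let $P=U_PM$ be the parabolic subgroup on whose Lie algebra $\eta$ has nonnegative weights. Its Levi factor $M$ is the centralizer of $T_\tau^\circ$. Put $H=P\cap K=U_H(M\cap K)$ and $C=Px$. Since $\eta$ contracts $N=N_\tau$ to $x$, we have $N\subseteq C$. We claim that the action map
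\[ \varphi:H\times^{T_\tau}N\longrightarrow C \]
is an open immersion.

The unipotent part of $K_x$ has negative $\eta$-weights. Hence $\Lie H/\Lie T_\tau$ is the nonnegative part of $T_xQ_\tau$, while $T_xC$ is the nonnegative part of $T_xX$. So the source and target of $\varphi$ are smooth of the same dimension, and it is enough to show that $\varphi$ is injective. Suppose $ugn=n'$, with $u\in U_H$, $g\in M\cap K$, and $n,n'\in N$. Applying $\eta(z)$ and letting $z\to0$ gives $gx=x$, so $g\in K_x\cap M=T_\tau$. The map $U_H\times N\to U_Px$ is an equivariant map of affine spaces with positive weights, and it is \'etale at the origin. It is therefore an isomorphism, and $u=1$. This proves the claim.

It follows that $H\times^{T_\tau}S$ is an irreducible open subset of $Y_\gamma\cap C$, so it is unirational by Lemma~\ref{lem:cells}. The torus $T_\tau^\circ$ is central in the reductive group $M\cap K$. Hence there is a homomorphism from $H$ onto a torus which restricts to an isogeny on $T_\tau^\circ$. Let $H'$ be its kernel. Then $H=H'T_\tau$, and $F_0=H'\cap T_\tau$ is finite. Thus $H\times^{T_\tau}S=H'\times^{F_0}S$, which maps onto $S/F_0$.
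\end{proof}

\subsection{Statement and proof of the theorem}
We use two standard facts about a line bundle $M$ on a normal projective variety $V$ of dimension $r\ge1$.
\begin{enumerate}
\item[(A)] Let $h$ be ample. If $M\cdot h^{r-1}=0$, and also $M^2\cdot h^{r-2}=0$ in case $r\ge2$, then $M$ is numerically trivial. This is a form of the Hodge index theorem \cite[Theorem 9.6.3]{Kleiman}.
\item[(B)] If $V$ is unirational and $M$ is numerically trivial, then $M$ is trivial. Indeed, a resolution of $V$ is simply connected \cite{Serre}, so the pullback of $M$ to it is trivial. Now push forward.
\end{enumerate}

\begin{theorem}\label{thm:pic}
Suppose that $Y_\gamma$ is normal along $Q_\tau$. Then the map $\caL\mapsto(\chi_\sigma(\caL))_\sigma$ is an isomorphism from $\Pic^K(U)$ to the group of weight systems on $[\tau,\gamma]$. The line bundle with weights $(\lambda_\sigma)$ is
\begin{equation}\label{eq:F}
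\caF=L_{\lambda_\gamma}\otimes\caO_U\Big(\sum_{\tau\le\kappa\lessdot\gamma}c_{\kappa,\gamma}Y_\kappa\Big).
\end{equation}
\end{theorem}
\begin{proof}
The map is defined by Lemma~\ref{lem:necessary}. It is injective by Lemma~\ref{lem:chevalley} and normality. Let $(\lambda_\sigma)$ be a weight system.

Consider first a coatom $\kappa$ of $[\tau,\gamma]$. The curve $S_{\kappa,\gamma}$ is normal, so it is a line on which $T_\kappa$ acts by a character $n_\kappa$, and
\begin{equation}\label{eq:coatom}
m(\kappa,\gamma)=1/\pair{n_\kappa}{\delta_\kappa}.
\end{equation}
Every element of $\ker n_\kappa$ links $\kappa$ to $\gamma$. By (W1), $\lambda_\kappa-\lambda_\gamma$ is an integer multiple of $n_\kappa$ in $\Lambda_\kappa$, and by \eqref{eq:coatom} this integer is $c_{\kappa,\gamma}$. So \eqref{eq:F} defines a $K$-linearized reflexive sheaf of rank one. It is invertible, with the prescribed weights, along $Q_\gamma$ and along the coatoms.

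We must show that the same holds along every orbit of $U$. By induction on the length of the interval, we may assume that it holds along all orbits other than $Q_\tau$, and that $n=\ell(\tau,\gamma)\ge2$. Write $S_\sigma=S_{\tau,\sigma}$, $S=S_\gamma$, and $S^\circ=S\setminus\{x\}$. On $S^\circ$ we have the $T_\tau$-linearized line bundle
\[ \caM=\caF|_{S^\circ}\otimes\C_{-\lambda_\tau}. \]

\smallskip
\emph{Step 1: $\caM$ is numerically trivial.} Let $\C^*$ act by $\delta_\tau$. Linearized line bundles on $S^\circ$ define $\Q$-line bundles on the projective variety $V_0=S^\circ/\C^*=\Proj\C[S]$, which has dimension $n-1$. Let $\caH$ be the trivial bundle, linearized so that its invariant sections are the functions of degree $1$. It defines an ample class. To a $\C^*$-stable subvariety of $S^\circ$ we attach the class of its image in $V_0$, divided by the order of its generic stabilizer. With this convention, intersecting with a line bundle amounts to taking the divisor of an invariant rational section, and a curve in $S$ gives a zero-cycle whose degree is the one in Section~\ref{ssec:slices}.

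Let $\tau<\sigma\le\gamma$. Restricting the invariant section of $\caF\otimes L_{-\lambda_\sigma}$ over $Q_\sigma$ to the slice, and using Lemma~\ref{lem:chevalley}, we obtain
\begin{equation}\label{eq:M}
\big(\caM+\pair{\lambda_\tau-\lambda_\sigma}{\delta_\tau}\caH\big)\cdot[S_\sigma]=\sum_{\tau<\kappa\lessdot\sigma}c_{\kappa,\sigma}[S_\kappa]
\end{equation}
in the rational Chow group of $V_0$. In the same way, the invariant section of $L_{\zeta_\sigma}$ shows that $\pair{\zeta_\sigma}{\delta_\tau}\caH\cdot[S_\sigma]$ is a combination of the $[S_\kappa]$. The coefficient on the left is nonzero by Lemma~\ref{lem:zeta}. Hence the span of the classes $[S_\sigma]$ is stable under multiplication by $\caH$, and by \eqref{eq:M} it is also stable under multiplication by $\caM$.

The curve classes in this span are combinations of the $[S_\sigma]$ with $\ell(\tau,\sigma)=2$. For these, \eqref{eq:M} and (W2) give
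\[ \deg(\caM\cdot[S_\sigma])=\sum_{\tau\lessdot\kappa\lessdot\sigma}c_{\kappa,\sigma}\,m(\tau,\kappa)-\pair{\lambda_\tau-\lambda_\sigma}{\delta_\tau}\,m(\tau,\sigma)=0. \]
The curve class $\caH^{n-2}\cdot[S]$ lies in the span, and so does $\caM\caH^{n-3}\cdot[S]$ when $n\ge3$. So $\caM$ has degree zero on both, and by (A) it is numerically trivial on $V_0$.

\smallskip
\emph{Step 2: $\caM$ is trivial.} Let $F\subseteq T_\tau$ be any finite subgroup containing the group $F_0$ of Proposition~\ref{prop:unirational}, and put $A=\delta_\tau(\C^*)F$. The geometric quotient $V=S^\circ/A=V_0/F$ is normal, projective, and unirational.

Suppose that $t\in A$ fixes a point $y\in S^\circ\cap Q_\sigma$. Then $t$ links $\tau$ to $\sigma$, and it acts on the fiber of $\caM$ at $y$ by $\lambda_\sigma(t)\lambda_\tau(t)^{-1}$. This is $1$ by (W1). Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN} now shows that $\caM$ is the pullback of a line bundle on $V$. That line bundle is numerically trivial by Step 1, and hence trivial by (B).

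Thus $\caF|_{S^\circ}\cong\caO\otimes\C_{\lambda_\tau}$ as $A$-linearized sheaves. The sheaf $\caF|_S$ is reflexive, because $K\times S\to U$ is smooth. Since $S$ is normal of dimension at least two, the isomorphism extends over $S$. So $\caF$ is invertible along $Q_\tau$, and its weight agrees with $\lambda_\tau$ on $F$. The union of the groups $F$ is dense in $T_\tau$, so $\chi_\tau(\caF)=\lambda_\tau$.
\end{proof}

Taking $\lambda_\gamma=0$, we obtain the following.

\begin{corollary}\label{cor:cartier}
Suppose that $Y_\gamma$ is normal along $Q_\tau$. A $K$-stable divisor $\sum_{\kappa\lessdot\gamma}a_\kappa Y_\kappa$ is Cartier along $Q_\tau$ if and only if there is a weight system on $[\tau,\gamma]$ with $\lambda_\gamma=0$ and $c_{\kappa,\gamma}=a_\kappa$ for all $\tau\le\kappa\lessdot\gamma$.
\end{corollary}

\section{Combinatorial Criteria for Gorensteinness}

\subsection{The Cohen--Macaulay property}
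Recall that a normal variety has \textbf{rational singularities} if $R^if_*\caO_Z=0$ for all $i>0$, for some (equivalently, any) resolution $f$ with source $Z$. Such a variety is Cohen--Macaulay. By a \textbf{cover} of an orbit closure $Y$, we mean a normal irreducible $K$-variety $\widetilde Y$ with a finite surjective equivariant map to $Y$. The normalization is an example. Every cover contains a dense $K$-orbit.

\begin{proposition}\label{prop:rational}
Every cover of a $K$-orbit closure has rational singularities.
\end{proposition}
\begin{proof}
We use induction on the codimension of $Y$ and, for fixed $Y$, on the degree of the cover. Let $Z\to\widetilde Y$ be a projective resolution, and let $g:Z\to X$ be the composite map. Fix $i>0$ and put $\caR=R^ig_*\caO_Z$. This sheaf does not depend on $Z$. Since $\widetilde Y\to X$ is finite, it is enough to show that $\caR=0$. Its support is a proper closed subset of $X$, because $g$ is generically finite onto its image. We show that the support is a union of fibers of $\pi=\pi_\alpha$ for every simple root $\alpha$, which forces it to be empty.

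Let $\widetilde Y\to\widetilde W\to X_\alpha$ be the Stein factorization, and put $\widetilde Y'=\widetilde W\times_{X_\alpha}X$. This is a $\PP^1$-bundle over $\widetilde W$ and a cover of the orbit closure $Y'=\pi^{-1}\pi(Y)$. There is a finite map $\widetilde Y\to\widetilde Y'$. If it is an isomorphism, we may take $Z$ to be the pullback of a resolution of $\widetilde W$. Then $\caR$ is pulled back from $X_\alpha$, and we are done with this $\alpha$.

Otherwise, either $Y'$ is larger than $Y$, or $Y'=Y$ and $\widetilde Y'$ has smaller degree than $\widetilde Y$. By induction $\widetilde Y'$ has rational singularities, and hence so does $\widetilde W$. In the first case, the general fiber of $Z\to\widetilde W$ is a point. In the second, the general fiber of $\widetilde Y\to\widetilde W$ is an irreducible curve with a dense orbit of a linear algebraic group, so the general fiber of $Z\to\widetilde W$ is $\PP^1$.

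By a theorem of Koll\'ar \cite[Theorem 7.1]{Kollar}, the higher direct images of $\caO$ vanish for a surjection from a smooth projective variety onto a projective variety with rational singularities, provided the general fiber is connected and its structure sheaf has no higher cohomology. Thus $R^i(\pi g)_*\caO_Z=0$. The fibers of $\pi$ are curves, so the Leray spectral sequence exhibits $\pi_*\caR$ as a quotient of this sheaf. Hence $\pi_*\caR=0$. If the support of $\caR$ met some fiber in a nonempty finite set, then $\pi$ would be finite on the support near that fiber, and $\pi_*\caR$ would be nonzero. So the support is a union of fibers.
\end{proof}

\subsection{The Gorenstein locus}
Recall that a variety is \textbf{Gorenstein} at a point if it is Cohen--Macaulay there and its canonical sheaf is invertible there.

\begin{theorem}\label{thm:gor}
Let $(G,K)$ be any symmetric pair, and suppose that $Y_\gamma$ is normal along $Q_\tau$. Then $Y_\gamma$ is Gorenstein along $Q_\tau$ if and only if there is a weight system on $[\tau,\gamma]$ such that
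\begin{equation}\label{eq:canonical}
\lambda_\gamma=\nu_\gamma\ \text{ in }\Lambda_\gamma,\qquad
\pair{\nu_\kappa-\lambda_\kappa}{\delta_\kappa}\,m(\kappa,\gamma)=1\quad\text{for all }\tau\le\kappa\lessdot\gamma.
\end{equation}
More generally, $k$ times the canonical class is Cartier along $Q_\tau$ if and only if there is a weight system with $\lambda_\gamma=k\nu_\gamma$ and $\pair{k\nu_\kappa-\lambda_\kappa}{\delta_\kappa}\,m(\kappa,\gamma)=k$ for all such $\kappa$. The weight system is unique when it exists.
\end{theorem}
\begin{proof}
Let $\caF_k$ be the $k$-th reflexive power of $\omega_U\otimes\omega_X^{-1}$. On the smooth locus of $U$, which contains $Q_\gamma$ and the coatoms, $\caF_1$ is the determinant of the normal bundle of $U$ in $X$. So $\caF_k$ has weight $k\nu_\gamma$ on $Q_\gamma$ and weight $k(\nu_\kappa-n_\kappa)$ on each coatom $\kappa$. If $\caF_k$ is invertible along $Q_\tau$, then it is invertible on $U$, and by \eqref{eq:coatom} its weights form a system of the stated kind.

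Conversely, such a system gives a line bundle on $U$ by Theorem~\ref{thm:pic}. By Lemma~\ref{lem:chevalley}, this line bundle agrees with $\caF_k$ outside a subset of codimension at least two, so it is $\caF_k$. This also proves uniqueness. Finally, $U$ is Cohen--Macaulay by Proposition~\ref{prop:rational}, so it is Gorenstein exactly when $\caF_1$ is invertible.
\end{proof}

For normal $Y_\gamma$, the irreducible components of the non-Gorenstein locus are therefore the $Y_\tau$ for which $\tau$ is maximal among the orbits where \eqref{eq:canonical} has no solution.

\subsection{Clans and other examples}\label{ssec:clans}
Let $G=SL(n,\C)$ and $K=S(GL(p,\C)\times GL(q,\C))$, and index the orbits by clans as in \cite{WW}. The positive roots are $\epsilon_i-\epsilon_j$ for $i<j$. For a clan $\sigma$, let $i'$ be the position of the mate of the $i$-th entry, with $i'=i$ if that entry is a sign. Our data then read as follows.
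\begin{itemize}
\item $\Lambda_\sigma$ is obtained from $\Lambda$ by identifying $\epsilon_i$ with $\epsilon_{i'}$, and $\pair{\epsilon_i-\epsilon_j}{\delta_\sigma}=2(j+j'-i-i')$.
\item $\caN_\sigma$ consists of the $\epsilon_i-\epsilon_j$ with $i<j$ and $i'<j'$, omitting pairs of equal signs and counting $(i,j)$ and $(i',j')$ as one pair.
\item An element $t\in T_\sigma$ divides the positions into blocks according to its eigenvalues. It links $\sigma$ to $\sigma'$ if $\sigma'$ is obtained by replacing the subclan on each block with a weakly larger one.
\item If $\kappa\lessdot\sigma$, then $m(\kappa,\sigma)=1/|\pair{\epsilon_i-\epsilon_j}{\delta_\kappa}|$, where $i,j$ are any mates in $\sigma$ which are not mates in $\kappa$.
\end{itemize}
To see the last statement, note that such mates exist by Lemma~\ref{lem:zeta}. Since $Y_\sigma$ is normal, $S_{\kappa,\sigma}$ is a line, whose weight lies in $\caN_\kappa$. The character $\epsilon_i-\epsilon_j$ is trivial on every element linking $\kappa$ to $\sigma$, so it is a multiple of that weight. Finally, two roots with proportional nonzero images in $\Lambda_\kappa\otimes\Q$ have equal images up to sign.

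\begin{example}
Let $\gamma=(1,2,1,+,2)$ and $\tau=(+,-,-,+,+)$. Woo and Wyser \cite{WW} found by computer that $Y_\gamma$ is not Gorenstein along $Q_\tau$. The table lists three coatoms of $[\tau,\gamma]$, with the weights $\lambda_\kappa=\nu_\kappa-n_\kappa$ forced by \eqref{eq:canonical}.
\[
\begin{array}{c|c|c}
\kappa & \text{identifications in }\Lambda_\kappa & \lambda_\kappa\\ \hline
(+,1,-,+,1) & \epsilon_2=\epsilon_5 & \epsilon_1-\epsilon_2+\epsilon_3-\epsilon_4\\
(1,2,1,2,+) & \epsilon_1=\epsilon_3,\ \epsilon_2=\epsilon_4 & 2\epsilon_1-\epsilon_2-\epsilon_5\\
(1,1,2,+,2) & \epsilon_1=\epsilon_2,\ \epsilon_3=\epsilon_5 & 2\epsilon_1-\epsilon_3-\epsilon_4
\end{array}
\]
Each of these clans arises from $\tau$ by joining pairs of opposite signs. So (W1) says that $\lambda_\tau$ maps to $\lambda_\kappa$ in $\Lambda_\kappa$. Write $\lambda_\tau=\sum l_i\epsilon_i$ with $l_i\in\Q$ and $\sum l_i=0$. The first row gives $l_1=1$ and $l_4=-1$. The second gives $l_2+l_4=-1$, so $l_2=0$. The third requires $l_1+l_2=2$, a contradiction.
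\end{example}

The next two examples show that neither the finite-order part of (W1) nor the condition (W2) can be ignored.

\begin{example}
Let $(G,K)=(Sp(2n,\C),GL(n,\C))$ with $n\ge2$, and let $V_+$ be a $K$-stable Lagrangian subspace. Let $Y_\gamma$ consist of the flags $F_\bullet$ with $\dim(F_n\cap V_+)\ge n-1$, and let $Q_\tau$ consist of those with $F_n=V_+$. The slice is the cone $\C^n/\{\pm1\}$ of symmetric matrices of rank at most one. Twice its canonical class is Cartier, and by uniqueness a solution of \eqref{eq:canonical} must have $\nu_\tau-\lambda_\tau=\epsilon_1+\dots+\epsilon_n$. The central element $-1$ links $\tau$ to $\gamma$, and $\nu_\tau(-1)=\nu_\gamma(-1)=1$. So (W1) gives the classical condition that $n$ be even.
\end{example}

\begin{example}
Let $(G,K)=(SL(3,\C),SO(3,\C))$, with $Q_\gamma$ open and $Q_\tau$ closed. Here $T_\tau\cong\C^*$ acts on the slice $\C^2$ with weights $1$ and $2$, so only $\pm1$ link $\tau$ to a larger orbit. Thus (W1) determines only the parity of $\lambda_\tau$, while (W2) determines its value.
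\end{example}

Normality enters the proof of Theorem~\ref{thm:gor} both through the description of line bundles and through the Cohen--Macaulay property. Removing it would require control of the depth of $Y_\gamma$ as well as of its conductor.

\begin{question}
Is there an extension of Theorem~\ref{thm:gor}, uniform in $(G,K)$, to the non-normal points of $K$-orbit closures?
\end{question}

\end{document}
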